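\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.} \em}{\medskip}

\title{Minimum Weight Directed Cycles and Triangles:\\ An Equivalence for Large Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of reducing minimum weight cycle in a directed graph to minimum weight triangle. For an $n$-node graph with weights in $\{-M,\ldots,M\}$ and no negative cycles, Roditty and Vassilevska Williams [FOCS'11] gave a reduction that preserves the number of nodes and the range of the weights up to constant factors. It runs in $\Ot(Mn^\omega)$ time, which is enough to solve the resulting triangle instance. For large $M$ the known alternative goes through all pairs shortest paths, and turns an $O(n^{3-\eps})$-time triangle algorithm into only an $\Ot(n^{3-\eps/3})$-time cycle algorithm.

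We remove the polynomial dependence on $M$. We give a deterministic $O(n^{2.805}\polylog M)$-time reduction to a single instance of minimum weight triangle, with $3n$ nodes and weights in $\{1,\ldots,11M\}$. Hence, for every $\eps\le 0.195$, one of the two problems can be solved in $O(n^{3-\eps}\polylog M)$ time if and only if the other can. The method extends to mixed graphs and to minimum weight $k$-cycles.

The reduction does not compute all distances. For every two nodes $u,v$ of a minimum cycle it computes the distance from $u$ to $v$ \emph{or} the distance from $v$ to $u$, and we show that this suffices to encode the cycle as a triangle with small weights.
\end{abstract}

\section{Introduction}

We consider the problem of finding a cycle of minimum weight in a directed graph, and its relation to the special case of finding a triangle of minimum weight. Itai and Rodeh~\cite{IR78} solved the unweighted problem in $\Ot(n^\omega)$ time, where $\omega$ is the exponent of matrix multiplication. Roditty and Vassilevska Williams~\cite{RV11} extended this to integer weights of magnitude at most $M$. They showed that a minimum cycle can be encoded as a minimum triangle in a graph with $O(n)$ nodes and weights $O(M)$. This gave $\Ot(Mn^\omega)$-time algorithms, which Cygan, Gabow and Sankowski~\cite{CGS15} later extended to undirected graphs with negative weights.

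The two reductions of~\cite{RV11} differ greatly in cost. For undirected graphs with positive weights the reduction takes $O(n^2\log n\log nM)$ time, so cycles and triangles have essentially the same complexity for every $M$. For directed graphs it uses the distance oracle of Yuster and Zwick~\cite{YZ05} and takes $\Ot(Mn^\omega)$ time. It therefore cannot transfer any triangle algorithm that is faster than $Mn^\omega$, and it is not subcubic once $M\ge n^{3-\omega}$. In this paper we give a reduction for directed graphs that has the same guarantees and is truly subcubic for all $M$.

\paragraph{Minimum cycle and APSP.}
For large weights, the best reduction we know of is due to Vassilevska Williams and Williams~\cite{VW18}. It uses the triangle algorithm to compute all pairs shortest paths (APSP), and loses two thirds of the saving: time $O(n^{3-\eps})$ for triangles gives time $\Ot(n^{3-\eps/3})$ for cycles. Sheffield, Vassilevska Williams and Xi~\cite{SVX26} proved that the underlying step, from all-edge triangle problems to triangle detection, is optimal among black-box reductions.

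The loss now concerns actual running times. Alman and Vassilevska Williams~\cite{AV26} solved APSP with polynomially bounded integer weights in $O(n^{2.9995})$ time, and the exponent has since been lowered, for example to $2.9964$ by Saha and Ye~\cite{SY26}. It is natural to ask whether directed cycles have the same exponent as triangles, as undirected cycles do. We show that they do, unless minimum weight triangle can be solved in $O(n^{2.805})$ time.

\paragraph{Our results: reductions.}
Let $\omega(\beta)$ be the exponent of multiplying an $n\times n^\beta$ matrix by an $n^\beta\times n$ matrix, and put
\begin{equation}\label{eq:c}
c=\min_{0\le\beta\le1}\frac{5-\beta+2\,\omega(\beta)}{3}.
\end{equation}
Taking $\beta=1$ gives $c\le(4+2\omega)/3$, so the bound $\omega<2.376$ of~\cite{CW90} already gives $c<3$. It is now known that $\omega\le 9/4$~\cite{Ope26}, and more generally that $\omega(\beta)\le 1+\beta+\frac1{4\beta}$ for $\beta\ge 1/2$~\cite{Uzn26,ABZ26}. Taking $\beta=1/\sqrt2$ gives
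\[
c\le\frac{7+\sqrt2}{3}<2.805 .
\]
Throughout, $\Ot$ hides factors of the form $n^{o(1)}\polylog(nM)$.

\begin{theorem}\label{thm:dir}
Let $G$ be an $n$-node directed graph with weights in $\{-M,\ldots,M\}$ that has a cycle but no negative cycle. A deterministic $\Ot(n^c)$-time algorithm constructs an integer $z$ and an undirected graph $G'$ with $3n$ nodes and weights in $\{1,\ldots,11M\}$, such that the minimum weight of a cycle of $G$ is $z$ plus the minimum weight of a triangle of $G'$. A minimum triangle of $G'$ yields a minimum cycle of $G$ in $O(n^2)$ further time.
\end{theorem}

With the current bounds, this is polynomially faster than the directed reduction of~\cite{RV11} whenever $M\ge n^{0.555}$. For smaller $M$ their bound remains the better one, and we do not reach the nearly quadratic time of the undirected case.

The paper~\cite{RV11} also gives an $\Ot(Mn^\omega)$-time reduction for \emph{mixed} graphs, which have both directed and undirected edges. Cycles without a directed edge are covered by their nearly quadratic reduction. For the remaining cycles we prove the following.

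\begin{theorem}\label{thm:mix}
Let $G$ be an $n$-node mixed graph with weights in $\{1,\ldots,M\}$ in which some cycle contains a directed edge. A deterministic $\Ot(n^c)$-time algorithm constructs an integer $z$ and an undirected graph $G'$ with $5n$ nodes and weights in $\{1,\ldots,11M\}$, such that the minimum weight of a cycle of $G$ containing a directed edge is $z$ plus the minimum weight of a triangle of $G'$.
\end{theorem}

\paragraph{Our results: equivalences.}
Minimum triangle reduces to minimum cycle in $O(n^2)$ time, with a constant factor increase in $n$ and $M$ (see~\cite{VW18} or Section~\ref{s-discuss}). Theorem~\ref{thm:dir} supplies the converse.

\begin{corollary}\label{cor:equiv}
If minimum weight triangle can be solved in $T(n,M)$ time, then minimum weight cycle in directed graphs without negative cycles can be solved in $T(3n,11M)+\Ot(n^c)$ time. In particular, for every $\eps\le0.195$, either both problems have $O(n^{3-\eps}\polylog M)$-time algorithms or neither has.
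\end{corollary}

Thus a triangle exponent $\tau$ gives a cycle exponent $\max\{\tau,c\}$ in place of $2+\tau/3$. This is smaller for all $2.415\le\tau<3$. The corollary compares the two problems and does not by itself speed up either one.

A reduction from triangles to $k$-cycles, for every fixed $k$, appears in~\cite{RV11}. We obtain one in the other direction.

\begin{corollary}\label{cor:k}
Fix $k\ge3$. Finding a minimum weight simple $k$-cycle in a directed or undirected $n$-node graph with arbitrary weights in $\{-M,\ldots,M\}$ reduces deterministically, in $\Ot(n^c)$ time, to $O(\log n)$ instances of minimum weight triangle with $3n$ nodes and weights in $\{1,\ldots,O(M)\}$.
\end{corollary}

\paragraph{Related techniques.}
From~\cite{RV11} we take the encoding of a cycle as two paths and a critical edge, and the final weight reduction. Reweighting by a few pivots so that the relevant entries become small, and treating pairs with few witnesses separately, is an idea from work on structured distance products~\cite{BGSV19,CVX23}. Distances to sampled nodes are used to prune searches in approximation algorithms for the directed girth~\cite{CLRS20}. Our candidate lists are close to the triangle listing method of~\cite{BPVZ14}, which sparsifies a graph by matrix multiplication before searching it. Our choice of pivots follows the repeated halving of Alon and Naor~\cite{AN96}. The new ingredients are the use of a pivot on one side of a minimum cycle to compute exact distances on the \emph{other} side, and a critical edge lemma that lets us work with only one of these two distances.

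\section{Preliminaries}

Graphs have no loops or parallel edges, although $(u,v)$ and $(v,u)$ may both be directed edges. In a mixed graph, two nodes are not joined by both a directed and an undirected edge. Cycles are simple. We use the word RAM with $O(\log nM)$-bit words. We write $d(u,v)$ for the distance from $u$ to $v$, with $d(u,u)=0$. A \emph{pair} is an ordered pair of nodes at finite distance. For a pair $p=(u,v)$ we also write $d(p)$.

A \emph{potential} is an integer function $\phi$ on the nodes such that $w_\phi(u,v)=w(u,v)+\phi(u)-\phi(v)\ge0$ for every edge. Distances under the weights $w_\phi$ are
\[
d_\phi(u,v)=d(u,v)+\phi(u)-\phi(v)\ge 0 .
\]
For a pair $(u,v)$, the \emph{detour} of a node $x$ and the set of nodes with detour at most $\sigma$ are
\[
\Delta_x(u,v)=d(u,x)+d(x,v)-d(u,v)\in[0,\infty],\qquad N_\sigma(u,v)=\{x:\Delta_x(u,v)\le\sigma\}.
\]
Replacing $d$ by $d_\phi$ does not change detours. A set $\cP$ of pairs is \emph{closed} if $(u,v)\in\cP$ and $x\in N_0(u,v)$ imply $(u,x),(x,v)\in\cP$. Thus a closed set that contains the endpoints of a shortest path contains the endpoints of all its subpaths.

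\begin{lemma}\label{lem:sub}
Let $x\in N_0(u,v)$ and let $p$ be $(u,x)$ or $(x,v)$. Then $d_\phi(p)\le d_\phi(u,v)$ for every potential $\phi$, and $N_\sigma(p)\subseteq N_\sigma(u,v)$ for every $\sigma\ge 0$.
\end{lemma}
\begin{proof}
The numbers $d_\phi(u,x)$ and $d_\phi(x,v)$ are nonnegative and sum to $d_\phi(u,v)$. If $y\in N_\sigma(u,x)$, then $d(u,y)+d(y,v)\le d(u,y)+d(y,x)+d(x,v)\le d(u,v)+\sigma$. The case $p=(x,v)$ is symmetric.
\end{proof}

We use two known deterministic algorithms.

\begin{theorem}[Goldberg~\cite{Gol95}]\label{thm:gold}
Single source distances in a directed graph with $n$ nodes, $m$ edges, integer weights at least $-M$ and no negative cycles can be computed in $O(\sqrt n\,m\log(M+1))$ time.
\end{theorem}

\begin{theorem}[Zwick~\cite{Zwi02}]\label{thm:zwick}
Fix $\eps>0$. In an $n$-node directed graph with weights in $\{0,\ldots,M\}$, estimates $\tilde d$ with $d(u,v)\le\tilde d(u,v)\le(1+\eps)d(u,v)$ for all $u,v$ can be computed in $\Ot(n^\omega)$ time.
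\end{theorem}

\section{Our approach}\label{s-approach}

The critical edge lemma of~\cite{RV11} cuts a minimum cycle into one edge and two shortest paths of almost equal weight. The reduction must then know the weights of both paths. We will know the exact weights of only some paths along the cycle, and we cannot choose which. Our first lemma shows that a balanced cut can be found among them.

Let $C=(v_0,\ldots,v_{\ell-1})$ be a directed cycle, with indices taken modulo $\ell$. For integers $i\le j<i+\ell$, the \emph{arc} $[i,j]$ is the path $v_i,v_{i+1},\ldots,v_j$. It is \emph{trivial} if $i=j$. The \emph{complement} of a nontrivial arc $[i,j]$ is $[j,i+\ell]$. A \emph{split} of $C$ consists of an arc from a node $s$ to a node $x$, the next edge $(x,y)$, and the arc from $y$ back to $s$.

\begin{lemma}[Balanced critical edge]\label{lem:split}
Let $C$ be a cycle with weights in $[-M,M]$. Let $\cA$ be a family of arcs that contains all trivial arcs, is closed under taking subarcs, and contains at least one of every two complementary arcs. Then $C$ has a split whose two arcs belong to $\cA$ and have weights within $5M/2$ of $w(C)/2$.
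\end{lemma}
\begin{proof}
We may assume that $\cA$ contains exactly one of every two complementary arcs. Indeed, among the arcs of $\cA$ whose complement is also in $\cA$, take an arc $A$ with the most edges. If an arc of $\cA$ properly contained $A$, its complement would be a subarc of the complement of $A$, and so would be in $\cA$. This contradicts the choice of $A$. Hence deleting $A$ preserves the hypotheses, and we can repeat.

For an integer $i$, let $f(i)$ be the largest $j<i+\ell$ with $[i,j]\in\cA$. Then $f(i)\ge i$, and $f$ is nondecreasing because $\cA$ is closed under subarcs. Consider the staircase
\[
Z=\{(i,j):\ j=f(i)\ \text{ or }\ f(i-1)<j\le f(i)\}.
\]
For every $(i,j)\in Z$, the arc $[i,j]$ is in $\cA$, and it is part of a split with both arcs in $\cA$:
\begin{itemize}
\item If $j=f(i)$, then $[j+1,i+\ell]$ is trivial or is the complement of $[i,j+1]\notin\cA$. So it is in $\cA$, and we use the edge $(v_j,v_{j+1})$.
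\item If $j>f(i-1)$, then $[j,i-1+\ell]$ is trivial or is the complement of $[i-1,j]\notin\cA$. So it is in $\cA$, and we use the edge $(v_{i-1},v_i)$.
\end{itemize}
Order $Z$ lexicographically. Consecutive elements differ by at most one in each coordinate, so the weights of their arcs differ by at most $2M$.

Let $k=f(0)$, so that $(0,k)\in Z$. We claim that $(k+1,\ell)\in Z$. By the first case above, $[k+1,\ell]\in\cA$, so $f(k+1)\ge\ell$. Also $f(k)<\ell$. This is clear if $k=0$, and otherwise it holds because $[k,\ell]$ is the complement of $[0,k]\in\cA$. The claim follows.

The weights of $[0,k]$ and $[k+1,\ell]$ have average $m=(w(C)-w(v_k,v_{k+1}))/2$. So on the way from $(0,k)$ to $(k+1,\ell)$ in $Z$ we meet an arc whose weight is within $M$ of $m$, and hence within $3M/2$ of $w(C)/2$. The other arc of its split has weight within $5M/2$ of $w(C)/2$.
\end{proof}

By Lemma~\ref{lem:split}, it is enough to compute $d(u,v)$ or $d(v,u)$ for every two nodes $u,v$ of a minimum cycle. Here is why this is easier than APSP. Suppose that a node $r$ lies on a nearly shortest path from $v$ to $u$. Then $r$, $u$ and $v$ lie on a closed walk of nearly minimum weight, which forces $u$ to lie on a nearly shortest path from $r$ to $v$. In other words, $d_\phi(u,v)$ is small for the potential $\phi=d(r,\cdot)$. A multiplicative approximation of $d_\phi$ therefore gives a small \emph{additive} error for $d(u,v)$.

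If the nearly shortest paths cover many nodes in both directions, a small set of pivots $r$ meets both, and we can halve the additive error of both distances. Otherwise they cover few nodes in one direction. We can then list a small superset of these nodes and compute that distance exactly.

We state the result in a form that also covers mixed graphs. Suppose that every node $r$ comes with a set $\Psi(r)$ of potentials. Call two pairs $p,q$ \emph{opposite} if, for every node $r$,
\begin{equation}\label{eq:opp}
\min_{\phi\in\Psi(r)}d_\phi(p)\le\Delta_r(q)\qquad\text{and}\qquad\min_{\phi\in\Psi(r)}d_\phi(q)\le\Delta_r(p).
\end{equation}

\begin{theorem}\label{thm:core}
Let $H$ be an $n$-node directed graph with weights in $\{0,\ldots,U\}$, where $U\ge1$. Suppose that every $\Psi(r)$ consists of two potentials with values in $[-nU,nU]$ and can be computed in $O(n^2)$ time. Then a matrix $D$ with the following properties can be computed deterministically in $n^{c+o(1)}\polylog(nU)$ time.
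\begin{enumerate}
\item $D(u,u)=0$ and $D(u,v)\ge d(u,v)$ for all $u,v$. The finite entries are integers at most $2nU$.
\item There is a closed set $\cP$ of pairs on which $D=d$, and which contains at least one of every two opposite pairs.
\end{enumerate}
\end{theorem}

The algorithm need not know $\cP$, or which pairs are opposite. We prove Theorem~\ref{thm:core} in Section~\ref{s-core}, and derive Theorem~\ref{thm:dir} in Section~\ref{s-directed}.

\section{Computing one of two opposite distances}\label{s-core}

In this section $\Ot$ hides $n^{o(1)}\polylog(nU)$. Let $\beta$ attain the minimum in~\eqref{eq:c}, and set
\[
\mu=\frac{1-2\beta+\omega(\beta)}3,\qquad W=\lceil n^\mu\rceil,\qquad B=\lceil n^\beta\rceil,\qquad h=\lceil WB/n\rceil .
\]
Since $2\le\omega(\beta)\le2+\beta$, we have $0<\mu\le1$ and $\mu+\beta\ge1$. In particular $h=\Theta(WB/n)$.

The algorithm has a stage for every $\theta\in\{\theta_0,\theta_0/2,\ldots,1/2,1/4\}$, where $\theta_0$ is the least power of two that is at least $nU$. Stage $\theta$ receives a set $\Phi_\theta$ of $\Ot(n/W)$ potentials, improves $D$, and produces $\Phi_{\theta/2}$. Initially $\Phi_{\theta_0}$ contains only the zero potential, and $D$ is $0$ on the diagonal and $\infty$ elsewhere. We now describe one stage.

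\paragraph{Testing for small detours.}
Let $\eta=\theta/8$. For every $\phi\in\Phi_\theta$, apply Theorem~\ref{thm:zwick} with $\eps=1/64$ to the weights $w_\phi$, and let $a_\phi(u,v)=\lfloor\tilde d_\phi(u,v)/\eta\rfloor$. This is a nonnegative integer, or $\infty$ if $v$ is unreachable from $u$. For every pair,
\begin{equation}\label{eq:round}
\eta\,a_\phi(u,v)>d_\phi(u,v)-\eta,\qquad\text{and}\qquad \eta\,a_\phi(u,v)\le d_\phi(u,v)+\eta\ \ \text{ if } d_\phi(u,v)\le64\eta .
\end{equation}
Call a pair $(u,v)$ \emph{active} if $a_\phi(u,v)\le33$ for some $\phi\in\Phi_\theta$, and assign one such $\phi$ to it. By~\eqref{eq:round}, every pair with $d_\phi(u,v)\le4\theta$ for some $\phi\in\Phi_\theta$ is active. For an active pair with assigned potential $\phi$, define
\[
T_j(u,v)=\{x:\ a_\phi(u,x)+a_\phi(x,v)\le a_\phi(u,v)+j\},\qquad T^-=T_3,\qquad T^+=T_{11}.
\]
These sets are not computed explicitly.

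\begin{lemma}\label{lem:test}
Every active pair $p$ satisfies $N_0(p)\subseteq T^-(p)\subseteq N_\theta(p)\subseteq T^+(p)\subseteq N_{2\theta}(p)$. Given a set $Q$ of nodes, the numbers $|T^-(p)\cap Q|$ and $|T^+(p)\cap Q|$ for all active pairs can be computed in $\Ot(n^{\omega+1}/W)$ time.
\end{lemma}
\begin{proof}
Let $p=(u,v)$ have assigned potential $\phi$, so that $d_\phi(p)<34\eta$. We show that $N_{k\eta}(p)\subseteq T_{k+3}(p)\subseteq N_{(k+6)\eta}(p)$ for $0\le k\le8$. The cases $k=0$ and $k=8$ give the first statement.

If $x\in N_{k\eta}(p)$, then $d_\phi(u,x)+d_\phi(x,v)\le d_\phi(p)+k\eta<42\eta$. By~\eqref{eq:round},
\[
\eta\,(a_\phi(u,x)+a_\phi(x,v))\le d_\phi(p)+(k+2)\eta<\eta\,(a_\phi(p)+k+3).
\]
If $x\in T_{k+3}(p)$, then again by~\eqref{eq:round},
\[
d_\phi(u,x)+d_\phi(x,v)<\eta\,(a_\phi(p)+k+5)\le d_\phi(p)+(k+6)\eta .
\]

For the second statement, fix $\phi$. For $0\le i,i'\le44$, one product of $n\times n$ zero-one matrices gives, for all $u,v$, the number of $x\in Q$ with $a_\phi(u,x)=i$ and $a_\phi(x,v)=i'$. The required numbers are sums of these counts. So we need $O(1)$ products for each of the $\Ot(n/W)$ potentials.
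\end{proof}

Call an active pair $p$ \emph{narrow} if $|T^-(p)|\le W$, and \emph{wide} if $|T^+(p)|>W$. A pair may be both. Lemma~\ref{lem:test} identifies the narrow and the wide pairs. We use the former to compute distances and the latter to choose the next potentials.

\paragraph{Candidate lists.}
We cannot afford to compute $T^-(p)$ separately for each narrow pair. Instead, groups of $h$ pairs share a list.

\begin{lemma}\label{lem:list}
In $\Ot(n^{1+\omega(\beta)}/h)$ time we can give every narrow pair $p$ a pointer to a list $L(p)\supseteq T^-(p)$ of at most $hW$ nodes.
\end{lemma}
\begin{proof}
Partition the nodes into $\lceil n/B\rceil$ blocks of size at most $B$. The \emph{type} of a narrow pair $(u,v)$ consists of its assigned potential $\phi$, the number $b=a_\phi(u,v)+3\le36$, and the block containing $v$. The number $K$ of types is $\Ot((n/W)(n/B))=\Ot(n/h)$.

For every node $u$ and every type, divide the nodes $v$ such that $(u,v)$ is a narrow pair of this type into groups of size $h$ and at most one smaller group. For such a group $S$, call $(u,S)$ a \emph{chunk}. There are at most $n^2/h+nK$ chunks. The list of all the pairs $(u,v)$ with $v\in S$ will be
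\[
\bigcup_{v\in S}T^-(u,v)=\{x:\ a_\phi(x,v)\le b-a_\phi(u,x)\text{ for some }v\in S\}.
\]
It has at most $hW$ nodes.

Take at most $n$ chunks of one type. Form a Boolean matrix $A$ with a row for each chunk $(u,S)$ and a column for each node of the block, whose row $(u,S)$ is the indicator vector of $S$. For $0\le j\le b$, let $Y_j$ be the Boolean matrix with a row for each node $v$ of the block and a column for each node $x$, where $Y_j[v,x]=1$ exactly when $a_\phi(x,v)\le j$. Then $x$ is in the list of $(u,S)$ if and only if $j=b-a_\phi(u,x)$ is nonnegative and the entry of $AY_j$ in row $(u,S)$ and column $x$ is nonzero.

So $O(1)$ products of an $n\times B$ matrix by a $B\times n$ matrix give the lists of these chunks, in $\Ot(n^{\omega(\beta)})$ time. All the chunks are covered by at most $n/h+2K=\Ot(n/h)$ such batches.
\end{proof}

\paragraph{Computing exact distances.}
Let $D_0$ be the weight matrix of $H$, with $0$ on the diagonal and $\infty$ for missing edges. For $i=1,\ldots,\lceil\log_2n\rceil$ and every narrow pair $(u,v)$, set
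\[
D_i(u,v)=\min\Big\{D_{i-1}(u,v),\ \min_{x\in L(u,v)}\big(D_{i-1}(u,x)+D_{i-1}(x,v)\big)\Big\},
\]
and leave the other entries unchanged. Then replace $D$ by its entrywise minimum with the last of these matrices. This takes $\Ot(n^2hW)$ time. Every finite entry is the weight of a walk with at most $2n$ edges. The pairs that this stage is guaranteed to resolve are
\[
\cP_\theta=\{p:\ |N_\theta(p)|\le W\ \text{ and }\ d_\phi(p)\le4\theta\text{ for some }\phi\in\Phi_\theta\}.
\]

\begin{lemma}\label{lem:exact}
The set $\cP_\theta$ is closed, and $D=d$ on $\cP_\theta$ after stage $\theta$.
\end{lemma}
\begin{proof}
The set is closed by Lemma~\ref{lem:sub}. Every $p\in\cP_\theta$ is active. By Lemma~\ref{lem:test} it is narrow, and $N_0(p)\subseteq L(p)$.

We show by induction that $D_i(u,v)=d(u,v)$ whenever $(u,v)\in\cP_\theta$ has a shortest path with at most $2^i$ edges. This is clear for $i=0$. For $i>0$, let $x$ cut such a path into two parts with at most $2^{i-1}$ edges each. Then $x\in N_0(u,v)\subseteq L(u,v)$, and $(u,x),(x,v)\in\cP_\theta$. Hence $D_i(u,v)\le d(u,x)+d(x,v)=d(u,v)$.
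\end{proof}

\paragraph{Choosing the pivots.}
We need a set $R$ of nodes that meets $T^+(p)$ for every wide pair $p$. A random set of $O((n/W)\log n)$ nodes does so with high probability. The next lemma finds $R$ deterministically, using only the counts of Lemma~\ref{lem:test}. Its proof uses a standard small-bias sample space (see~\cite{AGHP92}).

\begin{lemma}\label{lem:hit}
Let $\mathcal T$ be a family of at most $n^2$ sets of nodes, each of size more than $W$. Suppose that for any set $Q$, all the numbers $|T\cap Q|$ for $T\in\mathcal T$ can be computed in time $t\ge n^2$. Then a set of $O((n/W)\log^4n)$ nodes that meets every $T\in\mathcal T$ can be found deterministically in $t\polylog n$ time.
\end{lemma}
\begin{proof}
Let $\lambda=\lceil\log_2n\rceil$ and $\gamma=1/(4\lambda)$. If $W<2\gamma^{-3}$, take all the nodes. Otherwise, it suffices to find $O(\gamma^{-3}n/W)$ nodes that meet at least half of the sets, and to repeat $O(\log n)$ times on the sets that are missed.

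Let $\mathbb F$ be the smallest field of characteristic two with at least $\lambda\gamma^{-3}$ elements, viewed also as a vector space over $\mathbb F_2$. Give the nodes $x$ distinct polynomials $f_x$ of degree less than $\lambda$ with coefficients in $\{0,1\}$. Each $(y,y')\in\mathbb F^2$ defines a coloring $\chi(x)=(-1)^{\langle y',f_x(y)\rangle}$. There are $\polylog n$ colorings.

For $x\ne x'$, the average of $\chi(x)\chi(x')$ over the colorings is the fraction of $y$ with $f_x(y)=f_{x'}(y)$, which is at most $\gamma^3$. So for a set $X$ of size $m\ge\gamma^{-3}$, the average of $(\sum_{x\in X}\chi(x))^2$ is at most $m+\gamma^3m^2\le2\gamma^3m^2$. By Markov's inequality, all but a $2\gamma$ fraction of the colorings \emph{balance} $X$, meaning that each color occurs at least $(1-\gamma)m/2$ times in $X$.

Let $k=\lfloor\log_2(\gamma^3W/2)\rfloor\le\lambda$. We construct sets $Q_0,\ldots,Q_k$, starting with all the nodes. We maintain that $|Q_i|\le n/2^i$, and that at least a $(1-2\gamma)^i$ fraction of the sets $T\in\mathcal T$ satisfy
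\[
|T\cap Q_i|\ge W\Big(\frac{1-\gamma}2\Big)^i .
\]
For $i\le k$ the right side is at least $\frac34W/2^k\ge\gamma^{-3}$. Hence some coloring balances $T\cap Q_i$ for at least a $1-2\gamma$ fraction of these sets. We find it by trying all the colorings, and let $Q_{i+1}$ be the smaller color class of $Q_i$. Finally, $|Q_k|\le4\gamma^{-3}n/W$, and $Q_k$ meets at least a $(1-2\gamma)^k\ge1/2$ fraction of the sets.
\end{proof}

We apply the lemma to the sets $T^+(p)$ of the wide pairs, obtain $R$, and put $\Phi_{\theta/2}=\bigcup_{r\in R}\Psi(r)$. This set has size $\Ot(n/W)$, as required. This ends the stage.

\paragraph{The last step.}
After stage $1/4$, let $\cP_0$ be the set of pairs $p$ with $d_\phi(p)=0$ for some $\phi\in\Phi_{1/8}$. It is closed by Lemma~\ref{lem:sub}. We find these pairs by one more application of Theorem~\ref{thm:zwick} for each $\phi$. Whenever $d_\phi(u,v)=0$, we set $D(u,v)=\phi(v)-\phi(u)=d(u,v)$.

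\begin{proof}[Proof of Theorem~\ref{thm:core}]
The first property holds by construction. Let $\cP$ be the union of $\cP_0$ and the sets $\cP_\theta$ of all the stages. It is closed, and $D=d$ on $\cP$.

Let $p,q$ be opposite pairs, and suppose that neither belongs to the set $\cP_\theta$ of any stage. We claim that for $\theta=\theta_0,\ldots,1/4,1/8$,
\begin{equation}\label{eq:inv}
\min_{\phi\in\Phi_\theta}d_\phi(p)\le4\theta\qquad\text{and}\qquad\min_{\phi\in\Phi_\theta}d_\phi(q)\le4\theta .
\end{equation}
This holds for $\theta_0$, since finite distances are at most $nU$. Suppose that it holds at the start of stage $\theta$. Then $q$ is active. Since $q\notin\cP_\theta$, we have $|N_\theta(q)|>W$, so $q$ is wide by Lemma~\ref{lem:test}. Hence $R$ contains a node $r\in T^+(q)\subseteq N_{2\theta}(q)$. By~\eqref{eq:opp}, some $\phi\in\Psi(r)\subseteq\Phi_{\theta/2}$ has $d_\phi(p)\le2\theta=4(\theta/2)$. Exchanging $p$ and $q$ completes the induction. For $\theta=1/8$, inequality~\eqref{eq:inv} and integrality give $p\in\cP_0$. So $\cP$ contains $p$ or $q$.

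There are $O(\log nU)$ stages. In each, the approximate distances, the counts, the pivots and their potentials take $\Ot(n^{1-\mu+\omega})$ time, and so does the last step. Cutting a square product into rectangular ones shows that $\omega\le1-\beta+\omega(\beta)$. So this time and the time for the lists are both $\Ot(n^{2-\mu-\beta+\omega(\beta)})$. The exact distances take $\Ot(n^2hW)=\Ot(n^{1+2\mu+\beta})$ time. By the choice of $\mu$, both exponents equal $(5-\beta+2\omega(\beta))/3=c$.
\end{proof}

\section{Minimum cycle in directed graphs with weights in $\{-M,\ldots,M\}$}\label{s-directed}

In this section we combine Theorem~\ref{thm:core} with Lemma~\ref{lem:split}.

\begin{reminder}{Theorem~\ref{thm:dir}}
Let $G$ be an $n$-node directed graph with weights in $\{-M,\ldots,M\}$ that has a cycle but no negative cycle. A deterministic $\Ot(n^c)$-time algorithm constructs an integer $z$ and an undirected graph $G'$ with $3n$ nodes and weights in $\{1,\ldots,11M\}$, such that the minimum weight of a cycle of $G$ is $z$ plus the minimum weight of a triangle of $G'$. A minimum triangle of $G'$ yields a minimum cycle of $G$ in $O(n^2)$ further time.
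\end{reminder}

Let $C$ be a minimum cycle and let $g=w(C)\ge0$. A closed walk with at least one edge decomposes into cycles, and so has weight at least $g$. Therefore
\begin{equation}\label{eq:round-trip}
d(u,v)+d(v,u)\ge g\qquad\text{for all }u\ne v .
\end{equation}
The weights of two complementary arcs of $C$ sum to $g$. So every arc of $C$ is a shortest path, and equality holds in~\eqref{eq:round-trip} for distinct $u,v\in C$.

\paragraph{Computing cycle distances.}
Add a source with an edge of weight zero to every node, and let $\pi(v)$ be the distance from it to $v$. By Theorem~\ref{thm:gold} this takes $\Ot(n^{2.5})$ time, and $2.5<8/3\le c$. Let $H$ be $G$ with the weights $w_\pi$, which lie in $\{0,\ldots,U\}$ for $U=nM$. The graphs $G$ and $H$ have the same cycle weights and the same shortest paths, so the remarks above apply to $H$ as well. In this paragraph $d$ denotes distance in $H$.

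For a node $r$, let $\Psi(r)=\{\phi_r,\psi_r\}$, where
\[
\phi_r(x)=\min\{d(r,x),nU\},\qquad\psi_r(x)=-\min\{d(x,r),nU\}.
\]
These are potentials because the weights of $H$ are nonnegative. Dijkstra's algorithm computes them in $O(n^2)$ time. The truncation affects only infinite distances.

\begin{lemma}\label{lem:opp}
If $u\ne v$ are nodes of $C$, then $(u,v)$ and $(v,u)$ are opposite.
\end{lemma}
\begin{proof}
By symmetry it suffices to show, for every $r$ with $\Delta_r(v,u)<\infty$, that some $\phi\in\Psi(r)$ has $d_\phi(u,v)\le\Delta_r(v,u)$. If $r=v$, then $d_{\psi_r}(u,v)=0$. Otherwise, all the distances below are finite, and by~\eqref{eq:round-trip},
\begin{align*}
d_{\phi_r}(u,v)&=d(r,u)+d(u,v)-d(r,v)\\
&=\Delta_r(v,u)+\big(d(u,v)+d(v,u)\big)-\big(d(v,r)+d(r,v)\big)\le\Delta_r(v,u)+g-g.\qedhere
\end{align*}
\end{proof}

Apply Theorem~\ref{thm:core} to $H$, and add $\pi(v)-\pi(u)$ to every entry $D(u,v)$. From now on $D$ and $d$ refer to $G$. We have $D\ge d$, with equality on the diagonal and on $\cP$.

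\paragraph{Creating the triangle instance.}
Let $\Gamma$ be the undirected tripartite graph whose parts $S,X,Y$ are copies of the node set of $G$. For $s\in S$, $x\in X$ and $y\in Y$, join $s$ to $x$ with weight $D(s,x)$, join $x$ to $y$ with weight $w(x,y)$, and join $y$ to $s$ with weight $D(y,s)$. Omit the edges whose weight is infinite or undefined. A triangle $s,x,y$ has weight
\begin{equation}\label{eq:tri}
D(s,x)+w(x,y)+D(y,s)\ \ge\ w(x,y)+d(y,x)\ \ge\ g .
\end{equation}

Let $\cA$ consist of the trivial arcs of $C$ and the arcs whose endpoints form a pair in $\cP$. Since $\cP$ is closed and arcs are shortest paths, $\cA$ is closed under subarcs. By Lemma~\ref{lem:opp}, it contains at least one of every two complementary arcs. Apply Lemma~\ref{lem:split} to $C$ with the original weights $w$. The resulting split is a triangle of $\Gamma$ of weight exactly $g$, and its two edges at $S$ have weights within $5M/2$ of $g/2$.

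\paragraph{Weight reduction.}
This step is the one in~\cite{RV11}, with different constants.

\begin{lemma}\label{lem:weights}
Let $\Gamma$ be a tripartite graph with parts $S,X,Y$ of size $O(n)$ and integer weights of magnitude $(nM)^{O(1)}$, in which the edges between $X$ and $Y$ have weights in $[-M,M]$. Suppose that the minimum triangle weight $g$ is attained by a triangle whose two edges at $S$ have weights within $5M/2$ of $g/2$. In $\Ot(n^\omega)$ time we can delete edges and move the remaining weights into $\{1,\ldots,11M\}$, so that this triangle survives and the weight of every surviving triangle decreases by the same known integer $z$.
\end{lemma}
\begin{proof}
Let $t$ be the least number such that some triangle has both of its edges at $S$ of weight at most $t$. We find $t$ by binary search over the edge weights, with one Boolean matrix product per step. By the definition of $t$ we have $g\le2t+M$, and the given triangle shows that $t\le g/2+5M/2$. So the two edges at $S$ of the given triangle have weights in $[t-5M,t+5M]$.

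Delete all the edges at $S$ whose weights are outside this interval, and add $5M+1-t$ to the remaining ones. Add $M+1$ to the edges between $X$ and $Y$. All weights now lie in $[1,10M+1]$, and $z=2t-11M-3$.
\end{proof}

Let $G'$ be the graph that Lemma~\ref{lem:weights} produces from $\Gamma$. Its minimum triangle weight is $g-z$. If $s,x,y$ is a minimum triangle of $G'$, then equality holds throughout~\eqref{eq:tri}. So the edge $(x,y)$ and a simple shortest path from $y$ to $x$ form a minimum cycle of $G$. Dijkstra's algorithm in $H$ finds this path in $O(n^2)$ time. This completes the proof of Theorem~\ref{thm:dir}.

\section{Discussion}\label{s-discuss}

\paragraph{Mixed graphs.}
Inequality~\eqref{eq:round-trip} fails in a mixed graph, since a walk can retrace undirected edges. We restore it by forcing every closed walk to use a directed edge.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
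Let $g$ be the minimum weight of a cycle that contains a directed edge. Let $H$ consist of two copies of $G$, with nodes $v^0$ and $v^1$, in which every undirected edge is replaced by two directed edges. For every directed edge $(u,v)$ of $G$, add the edge $(u^0,v^1)$ with the same weight. Below, $d$ is distance in $H$.

A path from $s^0$ to $s^1$ projects to a closed walk in $G$ that uses a directed edge $(u,v)$. The rest of this walk contains a simple path from $v$ to $u$, which forms a cycle with $(u,v)$. Hence
\begin{equation}\label{eq:mix}
d(s^0,s^1)\ge g\qquad\text{for every }s .
\end{equation}
For a node $y$ of $H$, let $\phi_y=\min\{d(y,\cdot),2nM\}$, and put $\Psi(r^0)=\Psi(r^1)=\{\phi_{r^0},\phi_{r^1}\}$. Apply Theorem~\ref{thm:core} with $U=M$. Then replace $D(u^0,v^0)$ and $D(u^1,v^1)$ by their minimum, for all $u,v$. This keeps $D\ge d$, since the two copies have the same internal distances.

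Let $C$ be a cycle of weight $g$ with a directed edge $e$. An arc of $C$ that avoids $e$ has one \emph{lift} in each copy. An arc that contains $e$ has a single lift, which passes from copy $0$ to copy $1$ at $e$. Consider complementary arcs from $u$ to $v$ and from $v$ to $u$, where the second contains $e$. Put $p=(u^1,v^1)$ and $q=(v^0,u^1)$. By~\eqref{eq:mix}, $d(p)+d(q)\ge d(v^0,v^1)\ge g$. So $d(p)+d(q)=g$, and all the lifts are shortest paths.

We check that $p$ and $q$ are opposite. If $\Delta_y(q)<\infty$, then
\[
d_{\phi_y}(p)=\Delta_y(q)+g-\big(d(v^0,y)+d(y,v^1)\big)\le\Delta_y(q).
\]
If $\Delta_y(p)<\infty$, then $y=r^1$ for some $r$. Using $d(r^0,v^0)=d(r^1,v^1)$, we get
\[
d_{\phi_{r^0}}(q)=\Delta_y(p)+g-\big(d(r^0,u^1)+d(u^1,r^1)\big)\le\Delta_y(p).
\]
Both inequalities follow from~\eqref{eq:mix}.

Let $\cA$ consist of the trivial arcs and the arcs that have a lift whose endpoints form a pair in $\cP$. This family satisfies the hypotheses of Lemma~\ref{lem:split}, and $D$ is exact on every lift of every arc in $\cA$.

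Build $\Gamma$ with $S$ a copy of the node set of $G$, and $X,Y$ copies of the node set of $H$. Give the edges $sx$, $xy$ and $ys$ the weights $D(s^0,x)$, $w(x,y)$ and $D(y,s^1)$. By~\eqref{eq:mix}, every triangle has weight at least $g$. The split given by Lemma~\ref{lem:split} lifts to a path from some $s^0$ to $s^1$. It gives a triangle of weight $g$ that satisfies the hypothesis of Lemma~\ref{lem:weights}, and that lemma finishes the proof.
\end{proof}

\paragraph{Extension to $k$-cycles.}
Corollary~\ref{cor:k} follows by color-coding.

\begin{proof}[Proof of Corollary~\ref{cor:k}]
Replace every undirected edge by two directed edges. For fixed $k$, one can construct in $\Ot(n)$ time $O(\log n)$ colorings of the nodes by $\mathbb Z_k$ such that every set of $k$ nodes receives distinct colors in one of them~\cite{AYZ95}. For each coloring and each permutation of the colors, keep only the edges that go from a color $i$ to the color $i+1$, and add $3M+1$ to their weights. Every simple $k$-cycle survives in one of these graphs.

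In each graph the weights lie in $[2M+1,4M+1]$, and the number of edges of every cycle is a multiple of $k$. A $k$-cycle has weight at most $k(4M+1)$, whereas a longer cycle has weight at least $2k(2M+1)$. So the minimum cycle is a minimum $k$-cycle whenever a $k$-cycle exists. Apply Theorem~\ref{thm:dir} to each graph that has a cycle, and return the lightest $k$-cycle found.
\end{proof}

The same argument for $k=3$, with three copies of the node set as the color classes, reduces minimum triangle to minimum directed cycle in $O(n^2)$ time. This is the easy direction of Corollary~\ref{cor:equiv}.

\paragraph{Open problems.}
The main remaining question is whether directed minimum cycle reduces to minimum triangle in $\Ot(n^2)$ time. We do not know this even for detecting a $4$-cycle in an unweighted directed graph. Our method gives $c=8/3$ if $\omega=2$. Its bottleneck is that a shared candidate list can be $h$ times longer than the set that a single pair needs. Listing these sets exactly, within the time spent on the pivots plus the size of the output, would lower the exponent to $(3+\omega)/2$.

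\end{document}
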